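\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\tL}{\theta_L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\fY}{\mathfrak Y}
\allowdisplaybreaks

\begin{document}

\title{Stability and semi-classical limit in the full quantum hydrodynamic model from a single linear estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} {\small We give a short proof of the theorem of Hu and Zhang that the stationary solution of the one-dimensional full quantum hydrodynamic (FQHD) model with non-flat doping profile is exponentially stable, uniformly in the scaled Planck constant $\e$. We show that near thermal equilibrium the linearized operator is coercive for an explicit inner product. This one inequality yields the stationary solution, the local solution and the decay of the time derivative, and the time derivative controls the distance to the stationary solution. It also yields both semi-classical limits. For global solutions we obtain the rate $\e^{1/2}$ uniformly in time.}

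\section{Introduction}\label{S1}
Quantum hydrodynamic models describe electrons in semiconductor devices so small that tunneling matters \cite{G94}. The FQHD model keeps the quantum corrections in the balance of energy as well as in that of momentum. On $\Omega=(0,1)$, with the relaxation times, heat conductivity and Debye length set to one, it reads
\begin{subequations}\label{fqhd}
\begin{align}
&n_t+j_x=0,\label{mass}\\
&j_t+(ju+n\theta)_x-\e^2n\Big[\frac{(\sqrt n)_{xx}}{\sqrt n}\Big]_x=n\phi_x-j,\label{mom}\\
&n\theta_t+j\theta_x+\tfrac23n\theta u_x-\tfrac23\theta_{xx}-\tfrac{\e^2}{3}(nu_{xx})_x=\tfrac13ju-n(\theta-\tL),\label{heat}\\
&\phi_{xx}=n-D(x).\label{poisson}
\end{align}
\end{subequations}
The unknowns are the density $n$, the current $j$, the temperature $\theta$ and the potential $\phi$. The velocity is $u=j/n$, and $\tL>0$ is the lattice temperature. Throughout, the doping profile is only assumed to satisfy $D\in C(\overline\Omega)$ and $\inf D>0$.

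For the model without energy equation, stability was proved by J\"ungel and Li \cite{JL04} for flat doping, and by Nishibata and Suzuki \cite{NS08} for non-flat doping in the isothermal case. The latter authors also treated \eqref{fqhd} with $\e=0$ \cite{NS09}. The closest work is that of Hu and Zhang \cite{HZ}, who established stability and the semi-classical limit for \eqref{fqhd} itself. Other results on full models concern constant states in $\mathbb R^3$ \cite{PG16,RH21} or systems with added viscosity \cite{HQS}. Our purpose is to prove the results of \cite{HZ} by a simpler method.

The initial and boundary conditions are
\begin{gather}
(n,j,\theta)(0,x)=(n_0,j_0,\theta_0)(x),\label{ic}\\
(n,\theta,\phi)|_{x=0}=(n_l,\theta_l,0),\quad (n,\theta,\phi)|_{x=1}=(n_r,\theta_r,\phi_r),\quad (\sqrt n)_{xx}|_{\partial\Omega}=0.\label{bc}
\end{gather}
The last condition is dropped when $\e=0$. The initial data are called \emph{compatible} if $n_0$ and $\theta_0$ satisfy \eqref{bc} and $j_{0x}|_{\partial\Omega}=0$. We look for positive subsonic solutions,
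\begin{equation}\label{psc}
\inf_\Omega n>0,\qquad \inf_\Omega\theta>0,\qquad \inf_\Omega(\theta-u^2)>0,
\end{equation}
and measure the boundary data by
\[
\delta:=|n_l-n_r|+|\theta_l-\tL|+|\theta_r-\tL|+|\phi_r|.
\]

We write $\|\cdot\|$, $\|\cdot\|_l$ and $|\cdot|_l$ for the norms of $L^2(\Omega)$, $H^l(\Omega)$ and $C^l(\overline\Omega)$, and $\int$ for the integral over $\Omega$. We set
\begin{gather*}
\|(f_1,f_2,f_3)\|_\cX:=\|(f_1,f_2,f_3)\|_2+\|(\e\partial_x^3f_1,\e\partial_x^3f_2,\e^2\partial_x^4f_1)\|,\\
\fY_m^l:=\bigcap_{k=0}^{[m/2]}C^k([0,\infty);H^{l+m-2k}),\qquad \fY_m:=\fY_m^0.
\end{gather*}
The numbers $n_l,\tL>0$ are arbitrary and fixed. The positive constants $c,C,\gamma$, and the thresholds in Theorems \ref{T1} and \ref{T2}, depend only on $n_l$, $\tL$ and $|D|_0$. The other thresholds may depend on $D$.

The following facts about the limit problem are needed only for the semi-classical limit.

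\begin{lemma}[Solutions of the limit problem, \cite{NS09}]\label{NS}
Let $\e=0$. There are $\delta_1,\delta_2,M_0>0$ with the following properties. If $\delta\le\delta_1$, then \eqref{fqhd}, \eqref{bc} has a unique stationary solution $(\tilde n^0,\tilde j^0,\tilde\theta^0,\tilde\phi^0)\in C^2\times C^2\times H^3\times C^2$ satisfying \eqref{psc}, and
\[
\tilde n^0\ge1/M_0,\qquad|\tilde n^0|_2\le M_0,\qquad|\tilde j^0|+\|\tilde\theta^0-\tL\|_3\le M_0\delta.
\]
If compatible data in $(H^2)^3$ satisfy \eqref{psc} and $\delta+d_0\le\delta_2$, where $d_0:=\|(n_0-\tilde n^0,j_0-\tilde j^0,\theta_0-\tilde\theta^0)\|_2$, then \eqref{fqhd}--\eqref{bc} has a unique global solution $(n^0,j^0,\theta^0,\phi^0)$. The triple $(n^0,j^0,\theta^0)$ is continuous in time in $(H^2)^3$, is $C^1$ in $H^1\times H^1\times L^2$, and stays within $M_0d_0$ of $(\tilde n^0,\tilde j^0,\tilde\theta^0)$ in $(H^2)^3$.
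\end{lemma}

The first theorem provides the state whose stability is studied.

\begin{theorem}[Existence and uniqueness of the stationary solution]\label{T1}
Put $B:=\frac32\sqrt{n_l}\,e^{2|D|_0/\tL}$ and $b:=\frac12\sqrt{n_l}\,e^{-(B^2+2|D|_0)/\tL}$. There are $\delta_3,\e_1,C>0$ such that, for $\delta\le\delta_3$ and $0<\e\le\e_1$, exactly one stationary solution $(\tilde n^\e,\tilde j^\e,\tilde\theta^\e,\tilde\phi^\e)\in H^4\times H^4\times H^3\times C^2$ of \eqref{fqhd}, \eqref{bc} satisfies \eqref{psc} and
\begin{subequations}\label{sb}
\begin{gather}
b^2\le\tilde n^\e\le B^2,\qquad \tfrac12\tL\le\tilde\theta^\e\le\tfrac32\tL,\label{sb1}\\
\|\tilde n^\e\|_2+\|(\e\partial_x^3\tilde n^\e,\e^2\partial_x^4\tilde n^\e)\|+|\tilde\phi^\e|_2\le C,\label{sb2}\\
|\tilde j^\e|+\|\tilde\theta^\e-\tL\|_3\le C\delta.\label{sb3}
\end{gather}
\end{subequations}
\end{theorem}

The main result is the following.

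\begin{theorem}[Stability of the stationary solution]\label{T2}
There are $\delta_4,\e_2,\gamma,C>0$ with the following property. Let $0<\e\le\e_2$, let $(n_0,j_0,\theta_0)\in H^4\times H^3\times H^2$ be compatible and satisfy \eqref{psc}, and suppose that
\[
\delta+d_\e\le\delta_4,\qquad d_\e:=\|(n_0-\tilde n^\e,j_0-\tilde j^\e,\theta_0-\tilde\theta^\e)\|_\cX.
\]
Then \eqref{fqhd}--\eqref{bc} has a unique global solution satisfying \eqref{psc} with
\begin{equation}\label{class}
\begin{aligned}
n^\e&\in\fY_4\cap H^2_{loc}(0,\infty;H^1),& j^\e&\in\fY_3\cap H^2_{loc}(0,\infty;L^2),\\
\theta^\e&\in\fY_2\cap H^1_{loc}(0,\infty;H^1),& \phi^\e&\in C^2([0,\infty);H^2).
\end{aligned}
\end{equation}
In addition $\phi^\e-\tilde\phi^\e\in\fY_4^2$, and for all $t\ge0$,
\begin{equation}\label{decay}
\|(n^\e-\tilde n^\e,j^\e-\tilde j^\e,\theta^\e-\tilde\theta^\e)(t)\|_\cX+\|(\phi^\e-\tilde\phi^\e)(t)\|_4\le Cd_\e e^{-\gamma t}.
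\end{equation}
\end{theorem}

The last two theorems concern the limit $\e\to0$.

\begin{theorem}[Semi-classical limit, stationary case]\label{T3}
There are $\delta_5,C>0$ such that, for $\delta\le\delta_5$ and $0<\e\le\e_1$,
\begin{equation}\label{sl1}
\|\tilde n^\e-\tilde n^0\|_1+|\tilde j^\e-\tilde j^0|+\|\tilde\theta^\e-\tilde\theta^0\|_2+\|\tilde\phi^\e-\tilde\phi^0\|_3\le C\e.
\end{equation}
As $\e\to0$, one also has
\begin{equation}\label{sl2}
\big\|\big(\partial_x^2(\tilde n^\e-\tilde n^0),\e\partial_x^3\tilde n^\e,\e^2\partial_x^4\tilde n^\e,\partial_x^3(\tilde\theta^\e-\tilde\theta^0),\partial_x^4(\tilde\phi^\e-\tilde\phi^0)\big)\big\|\to0.
\end{equation}
\end{theorem}

\begin{theorem}[Semi-classical limit, non-stationary case]\label{T4}
There are $\delta_6,C>0$ such that, for data as in Theorem \ref{T2} with $\e+\delta+d_\e\le\delta_6$,
\begin{equation}\label{gl}
\sup_{t\ge0}\Big(\|(n^\e-n^0,j^\e-j^0,\theta^\e-\theta^0)(t)\|_1+\|(\phi^\e-\phi^0)(t)\|_3\Big)\le C\e^{1/2}.
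\end{equation}
\end{theorem}

Theorems \ref{T1}--\ref{T3} are due to Hu and Zhang \cite{HZ}. Theorem \ref{T4} improves their bounds, which are $Ce^{\gamma_3t}\e^{1/2}$ at time $t$ and $C\e^{\gamma_4}$, with some $\gamma_4\le1/4$, uniformly in time.

We now explain the method. In \cite{HZ} the stationary solution comes from a Schauder argument built on two Leray--Schauder arguments. The local solution comes from an iteration involving a fourth order wave equation. The decay comes from seven energy inequalities for the nonlinear perturbation and its derivatives.

We instead write the problem as $U_t=F(U)$ and prove one linear inequality,
\begin{equation}\label{idea}
\langle DF(U)Y,Y\rangle_U\le-c\|Y\|_\cV^2,
\end{equation}
for all $U$ near thermal equilibrium. It is used three times.
\begin{itemize}
\item[(1)] It makes $DF(U)$ invertible, uniformly in $\e$. The contraction principle then gives a zero $\tilde U$ of $F$, and the size of $F(U)$ is comparable to $\|U-\tilde U\|_\cX$.
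\item[(2)] For fixed $\e>0$ it is the hypothesis of Lions' theorem on parabolic equations. This gives local existence.
\item[(3)] The time derivative $Y=U_t$ solves $Y_t=DF(U)Y$ exactly, so it decays exponentially. Since $U_t=F(U)$, item (1) turns this into \eqref{decay}.
\end{itemize}
Thus Theorem \ref{T2} needs no energy estimate for $U-\tilde U$, and no higher order estimate.

Several ingredients are borrowed. The unknown $\sqrt n$ and the recovery of space derivatives from time derivatives are used in \cite{NS08,HZ}. Our form $E_0$ is the quadratic part of the physical energy in \cite{HZ}. Our form $E_1$ builds on two observations made there: $\theta_{xx}$ can be eliminated by the energy equation, and the term $\e^2(nu_{xx})_x$ then dissipates. The form $E_2$ is a compensating term in the manner of \cite{SK85}. Using the size of $F(U)$ as a Lyapunov function is Krasovskii's method \cite{K63}; see \cite{LS98} for state-dependent metrics. Finally, the principal part of the linearized system is a thermoelastic plate system. Its parabolic nature \cite{LR95}, exploited for quasilinear plates in \cite{LW}, suggested item (2).

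Section \ref{S2} proves \eqref{idea} and Theorem \ref{T1}, Section \ref{S3} proves Theorem \ref{T2}, and Section \ref{S4} treats the semi-classical limit. The Appendix applies Lions' theorem to the linear problem.

\section{Existence and uniqueness of the stationary solution}\label{S2}
Let $0\le\e\le1$. We use Poincar\'e's inequality and the one-dimensional rules
\begin{equation}\label{prod}
\begin{gathered}
\|fg\|_l\le C\|f\|_1\|g\|_l\quad(l=-1,0,1),\qquad |f|_0^2\le C\|f\|\|f\|_1,\\
\|fg\|_l\le C(\|f\|_1\|g\|_l+\|f\|_l\|g\|_1),\qquad \|G(f)\|_l\le C(1+\|f\|_l)\quad(l\ge1),
\end{gathered}
\end{equation}
where $G$ is smooth on a fixed compact interval containing the range of $f$. In particular
\[
\|f\|_*:=\|f\|_2+\e\|f\|_3+\e^2\|f\|_4
\]
satisfies $\|fg\|_*\le C\|f\|_*\|g\|_*$ and $\|G(f)\|_*\le C(1+\|f\|_*)$. So, for densities bounded below and bounded in this norm, $n-n'$ and $\sqrt n-\sqrt{n'}$ have comparable size. We work with $w:=\sqrt n$. The potential $\phi$ is always the function of $w$ determined by \eqref{poisson} and \eqref{bc}.

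\subsection{Reformulation of the problem}
\emph{The reference state.} Let $\bar\phi$ minimize the strictly convex coercive functional $\int(\frac12\phi_x^2+\tL n_le^{\phi/\tL}-D\phi)$ on $H^1_0$. Then
\[
\bar\phi_{xx}=\bar w^2-D,\qquad \bar w:=\sqrt{n_l}\,e^{\bar\phi/(2\tL)}.
\]
From $\bar\phi_{xx}\ge-|D|_0$ we get $\bar\phi\le|D|_0/8$, so $\bar w\le\frac23B$. Then $\bar\phi_{xx}\le B^2$ gives $\bar\phi\ge-B^2/8$, so $\bar w\ge2b$. Also $|\bar w|_2\le C$.

To smooth $\bar w$ we use $P:=2\tL-\e^2\partial_x^2$. If $\psi=\e\psi_{xx}=0$ on $\partial\Omega$, an integration by parts shows that
\begin{equation}\label{P}
\|\partial_x^iP\psi\|^2=4\tL^2\|\partial_x^i\psi\|^2+4\tL\e^2\|\partial_x^{i+1}\psi\|^2+\e^4\|\partial_x^{i+2}\psi\|^2,\qquad i=1,2.
\end{equation}
For $f\in H^2$ let $g=J_\e f$ solve $Pg=2\tL f$ with $g=f$ on $\partial\Omega$. If $\e>0$, then $g\in H^4$ and $g_{xx}=2\tL\e^{-2}(g-f)$ vanishes on $\partial\Omega$. The $l$-th sine coefficient of $g_{xx}$ is that of $f_{xx}$ times $2\tL/(2\tL+\e^2\pi^2l^2)$. Hence
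\begin{gather}
\|J_\e f\|_*\le C\|f\|_2,\qquad\|J_\e f-f\|_1\le C\e\|f\|_2,\label{J1}\\
\|J_\e f-f\|_2+\e\|J_\e f\|_3+\e^2\|J_\e f\|_4\to0\quad\text{as }\e\to0.\label{J2}
\end{gather}
The reference state, which satisfies the boundary conditions, is
\[
U_*=(w_*,0,\theta_*),\qquad w_*:=J_\e\bar w+(\sqrt{n_r}-\sqrt{n_l})x,\qquad\theta_*:=\theta_l+(\theta_r-\theta_l)x.
\]

\emph{The spaces.} For $\e>0$ and $Y=(\psi,\eta,\chi)$ we define $\cX\subset\cV\subset\cH\subset\cW$ by
\begin{gather*}
\cV:=\{Y\in H^3\times H^2\times H^1:\ \psi=\psi_{xx}=\eta_x=\chi=0\text{ on }\partial\Omega\},\\
\cX:=\cV\cap(H^4\times H^3\times H^2),\quad \cH:=(H^2\cap H_0^1)\times H^1\times L^2,\quad\cW:=H_0^1\times L^2\times H^{-1}.
\end{gather*}
The norm of $\cX$ was given above, $\cW$ has its usual norm, and
\[
\|Y\|_\cV:=\|Y\|_1+\|(\e\psi_{xx},\e\eta_{xx},\e^2\psi_{xxx})\|,\qquad\|Y\|_\cH:=\|(\psi,\eta)\|_1+\|(\e\psi_{xx},\chi)\|.
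\]
Sine and cosine expansions show that $\cV$ is dense in $\cH$. The case $\e=0$ is needed only in Section \ref{S4}. There we keep the formulas for the norms, take $\cH=H_0^1\times H^1\times L^2$, and let both $\cX$ and $\cV$ be the set $\{Y\in(H^2)^3:\psi=\eta_x=\chi=0\text{ on }\partial\Omega\}$.

We work in the ball
\[
\cB:=\{U=(w,j,\theta)\in U_*+\cX:\ \|U-U_*\|_\cX\le\kappa\},\qquad\text{assuming }\delta\le\kappa,\quad\e\le\kappa^2.
\]
The constants $c,C$ do not depend on $\kappa$. We decrease $\kappa$ finitely many times, in terms of these constants only. To begin with, we take it so small that \eqref{psc} and the bounds \eqref{sb1} hold on $\cB$.

\emph{The equation.} Introduce
\[
\mu:=\tL\ln\frac n{n_l}-\phi-\e^2\frac{w_{xx}}w,\qquad s:=\theta-\tL-u^2,\qquad S:=\tL+s+\frac{\e^2}2\frac{w_{xx}}w.
\]
By \eqref{mass} and \eqref{bc}, solutions satisfy $j_x=0$ on $\partial\Omega$. So the problem is $U_t=F(U)$ in $U_*+\cX$, where
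\begin{equation}\label{F}
\begin{aligned}
2wF_1&=-j_x,\\
F_2&=-n\mu_x-\big(n(\theta-\tL)+ju\big)_x-j,\\
nF_3&=\tfrac23\theta_{xx}+\tfrac{\e^2}3j_{xxx}-\tfrac23\tL nu_x-n(\theta-\tL)+N,\\
N&:=-j\theta_x-\tfrac23(\theta-\tL)nu_x+\tfrac13ju-\tfrac{\e^2}3(2n_xu_x+n_{xx}u)_x.
\end{aligned}
\end{equation}
By \eqref{prod}, where $w>0$ the map $F$ is smooth from $U_*+\cX$ to $\cH$. For fixed $\e>0$ it is also smooth from $U_*+\cV$ to $\cW$, with derivatives bounded on bounded sets on which $w\ge b/2$.

With $\Psi(\xi):=\xi-1-\ln\xi$, the definitions give
\begin{equation}\label{mu}
w(\mu+\phi-\bar\phi)=2\tL w\ln\frac w{\bar w}-\e^2w_{xx}=P(w-J_\e\bar w)+2\tL w\Psi\Big(\frac{\bar w}w\Big).
\end{equation}
Since $\Psi$ vanishes to second order at $1$, \eqref{prod} shows that
\begin{equation}\label{Psi}
\|w\Psi(\bar w/w)\|_2\le C_M\|w-\bar w\|_1\qquad\text{if }w>0,\ \|(w,1/w)\|_2\le M.
\end{equation}
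From \eqref{J1} and \eqref{F}--\eqref{Psi} we read off, for $U\in\cB$,
\begin{subequations}\label{bd}
\begin{gather}
\|(w,1/w,n)\|_*+\|S\|_2\le C,\label{bd1}\\
\|(j,u,\theta-\tL,s)\|_2+\e\|j\|_3+|S-\tL|_1+\e|w_{xx}|_0\le C\kappa,\label{bd2}\\
\|\mu\|_2+\|F(U)\|_\cH\le C(\|U-U_*\|_\cX+\delta+\e)\le C\kappa.\label{bd3}
\end{gather}
\end{subequations}
In \eqref{bd2} we used $\e|w_{xx}|_0+\e^2|w_{xxx}|_0\le C\e^{1/2}$, which follows from \eqref{prod} and \eqref{bd1}. Note that $w_x$ and $w_{xx}$ need not be small.

\emph{The linearization.} Given $U\in\cB$ and $Y=(\psi,\eta,\chi)\in\cV$, define $\sigma,k,h\in H_0^1$ by
\[
\sigma_{xx}=2w\psi,\qquad k:=\frac{2S}w\psi-\sigma,\qquad h:=k-\e^2\frac{\psi_{xx}}w.
\]
Define $L_UY=(\dot\psi,\dot\eta,\dot\chi)\in\cW$ by
\begin{subequations}\label{L}
\begin{align}
2w\dot\psi&=-\eta_x,\label{L1}\\
\dot\eta&=-nh_x-(n\chi)_x-\eta-2u\eta_x,\label{L2}\\
n\dot\chi&=\tfrac23\chi_{xx}+\tfrac{\e^2}3\eta_{xxx}-\tfrac23\tL n(\eta/n)_x-n\chi.\label{L3}
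\end{align}
\end{subequations}
The dots are only labels; nothing depends on time in this section.

\begin{lemma}\label{lin}
For $U,U'\in\cB$,
\begin{gather}
\|DF(U)Y-L_UY\|_\cH\le C\kappa\|Y\|_\cV\qquad(Y\in\cV),\label{R}\\
\|L_UY\|_\cH\le C\|Y\|_\cX,\qquad\|(L_U-L_{U'})Y\|_\cH\le C\kappa\|Y\|_\cX\qquad(Y\in\cX).\label{LL}
\end{gather}
\end{lemma}
\begin{proof}
The variations of $n$, $u$, $\mu$ and $n(\theta-\tL)+ju$ in the direction $Y$ are, respectively,
\[
m:=2w\psi,\qquad v:=\frac{\eta-um}n,\qquad h-\frac{sm}n,\qquad n\chi+sm+2u\eta.
\]
Here $\|(m,v)\|_1+\e\|v\|_2+\e^2\|m\|_3\le C\|Y\|_\cV$. The components of $R:=DF(U)Y-L_UY$ are therefore
\begin{gather*}
R_1=\frac{j_x\psi}{2n},\qquad R_2=-m\mu_x-\frac{n_x}nsm-2u_x\eta,\\
nR_3=DN(U)Y-m\big(F_3+\theta-\tL+\tfrac23\tL u_x\big)+\tfrac23\tL n\Big(\frac{um}n\Big)_x.
\end{gather*}
By \eqref{prod} and \eqref{bd}, every term other than $DN(U)Y$ obeys \eqref{R}. Each of the first three terms of $N$ is a product of two factors that are $O(\kappa)$ in $H^1$ and whose variations are $O(\|Y\|_\cV)$ in $L^2$. The variation of the last term is bounded in $L^2$ by
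\[
\e^2\|2m_xu_x+m_{xx}u+2n_xv_x+n_{xx}v\|_1\le C\e^2\big(\kappa\|m\|_3+\|v\|_2+\|n\|_3\|v\|_1\big)\le C\kappa\|Y\|_\cV.
\]
This proves \eqref{R}. The coefficients $w,1/w,u,S$ of \eqref{L} are bounded in the algebra $H^2$, and vary by $O(\kappa)$ in $H^2$ over $\cB$. This gives \eqref{LL}.
\end{proof}

\subsection{Basic estimate}
The map $\psi\mapsto h$ is symmetric and positive: for $\psi'\in H_0^1$,
\begin{equation}\label{Q}
\int2w\psi'h=Q(\psi,\psi'):=\int\big(4S\psi\psi'+\sigma_x\sigma'_x+2\e^2\psi_x\psi_x'\big).
\end{equation}
Taking $\psi'=\psi$ gives $\|\psi\|+\|\sigma\|_2\le C\|h\|$. Moreover,
\[
P\psi=w(h+\sigma)-2(S-\tL)\psi,\qquad\|(S-\tL)\psi\|_i\le C\kappa\|\psi\|_i+C\|\psi\|_{i-1}\quad(i=1,2).
\]
Applying \eqref{P} first with $i=1$ and then with $i=2$, we obtain
\begin{equation}\label{h}
\|\psi\|_i+\e\|\psi\|_{i+1}+\e^2\|\psi\|_{i+2}\le C\|h\|_i,\qquad i=1,2.
\end{equation}
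If $\e>0$, the Lax--Milgram lemma for $Q$ shows that every $h\in H^i\cap H_0^1$ comes from a unique $\psi\in H_0^1$. The equation for $P\psi$ then gives $\psi_{xx}\in H^i\cap H_0^1$.

We now define the inner product. Put
\[
z:=\frac{\eta_x}n,\qquad p:=z+\frac32n\chi.
\]
The combination $p$ is chosen so that $\chi_{xx}$ cancels in $\dot p$. Consider the quadratic forms
\begin{align*}
E_0(Y)&:=Q(\psi,\psi)+\int\Big(\frac{\eta^2}n+\frac{3n}{2\tL}\chi^2\Big),\\
E_1(Y)&:=\int\Big(np^2+\frac nSk_x^2+2\e^2\psi_{xx}^2\Big),\qquad E_2(Y):=-2\int\eta_xh.
\end{align*}
Let $\langle\cdot,\cdot\rangle_U$ be the symmetric bilinear form on $\cH$ associated with $E_0+\lambda^2E_1+\lambda^3E_2$, where $0<\lambda<1$. For $Y\in\cV$ the functions $\chi,p,\e\psi_{xx},\eta_x,h$ lie in $H_0^1$. Reading integrals as $H^{-1}$--$H^1_0$ pairings, we can therefore extend the form to $\cW\times\cV$. For fixed $\e>0$ the extension is bounded, uniformly in $U\in\cB$.

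\begin{proposition}\label{key}
For a suitable $\lambda$, small $\kappa$, and all $U\in\cB$, $Y\in\cV$,
\begin{gather}
c\|Y\|_\cH^2\le\langle Y,Y\rangle_U\le C\|Y\|_\cH^2,\label{equiv}\\
\langle L_UY,Y\rangle_U\le-c\|Y\|_\cV^2,\qquad\langle DF(U)Y,Y\rangle_U\le-c\|Y\|_\cV^2.\label{coer}
\end{gather}
\end{proposition}
\begin{proof}
All three forms are bounded by $C\|Y\|_\cH^2$. The form $E_0$ controls $\|(\psi,\eta,\chi,\sigma_x)\|^2$, and $E_0+E_1$ also controls $\|(\eta_x,\psi_x,\e\psi_{xx})\|^2$. So $\langle Y,Y\rangle_U\ge(c\lambda^2-C\lambda^3)\|Y\|_\cH^2$, which gives \eqref{equiv} for small $\lambda$.

Let $I_i$ be the bilinear form of $E_i$ evaluated at $(L_UY,Y)$. A dot on $\sigma,k,h,p$ means that the quantity is formed from $L_UY$ in place of $Y$. Set
\[
a_0:=\|\eta\|+\|\chi\|_1,\qquad a_1:=\|\eta_x\|+\e\|\eta_{xx}\|,\qquad a_2:=\|h_x\|,\qquad y:=a_0+a_1+a_2.
\]
By \eqref{h}, $y$ is comparable to $\|Y\|_\cV$.

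\emph{Step 1. Dissipation of $a_0$.} By \eqref{Q} and \eqref{L1}, $Q(\psi,\dot\psi)=-\int\eta_xh$. Hence
\[
I_0=-\int(\eta h+\eta\chi)_x-\int\Big(\frac{\eta^2}n+\frac{\chi_x^2}{\tL}+\frac{3n}{2\tL}\chi^2\Big)-\int\Big(\frac{2u}n\eta\eta_x+\frac{\e^2}{2\tL}\eta_{xx}\chi_x\Big).
\]
The first integral vanishes, so
\begin{equation}\label{I0}
I_0\le-ca_0^2+C\kappa y^2.
\end{equation}

\emph{Step 2. Dissipation of $a_1$.} From \eqref{L2}, \eqref{L3} and $u\eta_x=jz$,
\[
n\dot p=\dot\eta_x+\tfrac32n^2\dot\chi=-(nh_x)_x-2(jz)_x+\tfrac{\e^2}2n\eta_{xxx}-(1+\tL n)\eta_x+g,
\]
where $g:=\tL n_x\eta-2n_x\chi_x-(n_{xx}+\frac32n^2)\chi$ satisfies $\|g\|\le Ca_0$. In particular $\|n\dot p\|_{-1}\le Cy$, so its pairing with $\frac32n\chi$ is $O(a_0y)$. We pair it with $z\in H^1_0$ and use $nz=\eta_x$ and $2\int(jz)_xz=\int j_xz^2$. This gives
\begin{equation}\label{p}
\int n\dot pp\le\int nh_xz_x-ca_1^2+Ca_0y+C\kappa y^2.
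\end{equation}
The other two terms of $E_1$ cancel the first integral on the right. Indeed, \eqref{L1} gives $2\dot\psi=-wz$, $\dot k=-Sz-\dot\sigma$ and $\|\dot\sigma_x\|\le\|\eta\|$. Since $|S_x|_0\le C\kappa$,
\[
\int\frac nSk_x\dot k_x\le-\int nk_xz_x+Ca_0y+C\kappa y^2,\qquad2\e^2\int\psi_{xx}\dot\psi_{xx}=\e^2\int\psi_{xxx}(wz)_x.
\]
As $n(h-k)_x=\e^2(w_x\psi_{xx}-w\psi_{xxx})$, the three remaining integrals add up to
\[
\e^2\int w_x(\psi_{xx}z)_x=-\int(\e w_{xx})(\e\psi_{xx})z\le C\kappa y^2.
\]
Therefore
\begin{equation}\label{I1}
I_1\le-ca_1^2+Ca_0y+C\kappa y^2.
\end{equation}

\emph{Step 3. Dissipation of $a_2$.} We have $-\int\eta_x\dot h=Q(\dot\psi,\dot\psi)\le Ca_1^2$. So, by \eqref{L2},
\begin{equation}\label{I2}
I_2=\int\dot\eta h_x+Q(\dot\psi,\dot\psi)\le-ca_2^2+C(a_0+a_1)y.
\end{equation}

\emph{Step 4. Summation.} Put $a^2:=a_0^2+\lambda^2a_1^2+\lambda^3a_2^2$. Then $a_0\le a$, $a_1\le\lambda^{-1}a$ and $y\le3\lambda^{-3/2}a$. Hence \eqref{I0}, \eqref{I1} and \eqref{I2} give
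\[
\langle L_UY,Y\rangle_U\le-(c-C\lambda^{1/2})a^2+C\kappa y^2.
\]
Fixing first $\lambda$ and then $\kappa$ proves the first inequality in \eqref{coer}. The second follows from \eqref{R} and \eqref{equiv}.
\end{proof}

\begin{lemma}\label{inv}
Let $\e>0$ and $U\in\cB$. Then $L_U$ is a bijection $\cV\to\cW$ and $\cX\to\cH$, and $\|Y\|_\cX\le C\|L_UY\|_\cH$.
\end{lemma}
\begin{proof}
Injectivity follows from \eqref{coer}. Let $(\dot\psi,\dot\eta,\dot\chi)\in\cW$ be given. Equation \eqref{L1} determines $\eta_x\in H_0^1$, hence $\eta$ up to the constant $\xi=\eta(0)$. Then \eqref{L3} determines $\chi\in H_0^1$, and \eqref{L2} determines $h_x\in L^2$. If $\int h_x=0$, we get $h\in H_0^1$, then $\psi$, and so a solution $Y\in\cV$. The condition $\int h_x=0$ is an affine equation for $\xi$. Its slope is nonzero, since otherwise zero data and $\xi=1$ would give a nonzero element of the kernel. So $L_U$ is onto $\cW$.

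If the data lie in $\cH$, then $\|Y\|_\cV\le C\|L_UY\|_\cH$ by \eqref{coer}. The same three equations, in the same order, bound $\|\eta\|_2+\e\|\eta\|_3$, $\|\chi\|_2$ and $\|h\|_2$ by $C\|L_UY\|_\cH$. We conclude by \eqref{h}.
\end{proof}

Integrating $DF$ along a segment and using Lemma \ref{lin}, we find for $U,U'\in\cB$ that
\begin{equation}\label{near}
\|F(U)-F(U')-L_{U_*}(U-U')\|_\cH\le C\kappa\|U-U'\|_\cX.
\end{equation}
With Lemma \ref{inv} this gives, for $\e>0$,
\begin{equation}\label{bilip}
c\|U-U'\|_\cX\le\|F(U)-F(U')\|_\cH\le C\|U-U'\|_\cX.
\end{equation}

\subsection{The stationary solution}
Uniqueness in Theorem \ref{T1} is asserted in a class that is not defined by closeness to $U_*$. The next lemma reduces it to uniqueness in $\cB$.

\begin{lemma}\label{loc}
Let $\e\ge0$. If a stationary solution $U\in U_*+\cX$ with $w>0$ satisfies $n\ge1/M$, $\|n\|_2\le M$ and $|j|+\|\theta-\tL\|_2\le M\delta$, then $\|U-U_*\|_\cX\le C_M(\delta^{1/2}+\e)$.
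\end{lemma}
\begin{proof}
The current is constant, so only $w-w_*$ needs an estimate. From $F_2=0$ and $\mu(0)=0$ we get $\|\mu\|_2\le C_M\delta$. Thus $\zeta:=\phi-\bar\phi-\phi_rx\in H_0^1$ satisfies
\[
\|2\tL\ln(w/\bar w)-\zeta\|\le C_M(\delta+\e^2).
\]
Pair the function on the left with $\zeta_{xx}=w^2-\bar w^2$. Since $-\int\zeta\zeta_{xx}\ge0$, we obtain $\|w-\bar w\|+\|\phi-\bar\phi\|_2\le C_M(\delta+\e^2)$. Interpolation with the $H^2$ bound gives $\|w-\bar w\|_1\le C_M(\delta^{1/2}+\e)$. By \eqref{mu} and \eqref{Psi}, $\|P(w-w_*)\|_2$ obeys a bound of the same form. Now apply \eqref{P}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
\emph{Step 1. Existence.} By \eqref{near} and Lemma \ref{inv}, the map $U\mapsto U-L_{U_*}^{-1}F(U)$ has Lipschitz constant at most $\frac12$ on $\cB$. By \eqref{bd3} it moves the center by at most $C(\delta+\e)$. For small $\delta+\e$ it therefore maps $\cB$ into itself. So $F$ has exactly one zero $\tilde U$ in $\cB$, and
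\begin{equation}\label{tU}
\|\tilde U-U_*\|_\cX\le C(\delta+\e).
\end{equation}
Like every element of $\cB$, it satisfies \eqref{psc}, \eqref{sb1} and \eqref{sb2}.

\emph{Step 2. Proof of \eqref{sb3}.} We omit tildes and put $\tau:=\theta-\theta_*\in H_0^1$. The current $j$ is constant and $\mu(1)-\mu(0)=O(\delta)$. So $\int F_2/n=0$ and $F_3=0$ become
\[
j\int\frac1n+\int\frac{n_x}n\tau=O(\delta),\qquad-\frac23\tau_{xx}+n\tau-\frac23\tL j\frac{n_x}n=N-n(\theta_*-\tL).
\]
By \eqref{bd}, $\|N\|\le C\kappa|j|$ and $\|N\|_1\le C|j|$. Test the second equation with $\tau$ and insert the first. This yields
\[
\|\tau\|_1^2+j^2\le C\delta(\|\tau\|_1+|j|)+C\kappa|j|\|\tau\|_1,
\]
so $\|\tau\|_1+|j|\le C\delta$. The second equation then gives $\|\tau\|_3\le C\delta$.

\emph{Step 3. Uniqueness.} For small $\delta_3$ and $\e_1$, Lemma \ref{loc} places every stationary solution satisfying \eqref{sb} in $\cB$. It then equals $\tilde U$.
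\end{proof}

\section{Asymptotic stability of the stationary solution}\label{S3}
In this section $\e>0$, and $\cM_T:=L^2(0,T;\cV)\cap H^1(0,T;\cW)$.

\subsection{Local existence}
Let $U_0\in\cB$ and $A:=DF(U_0)$. As explained in the Appendix, \eqref{coer} and Lions' theorem give the following facts. The space $\cM_T$ embeds in $C([0,T];\cH)$, and $C^1([0,T];\cV)$ is dense in it. For $Y_0\in\cH$ and $f\in L^2(0,T;\cW)$, there is a unique $Y\in\cM_T$ with $Y_t=AY+f$ and $Y(0)=Y_0$. It satisfies
\begin{equation}\label{lions}
\|Y\|_{L^2(0,T;\cV)}\le K\big(\|Y_0\|_\cH+\|f\|_{L^2(0,T;\cW)}\big).
\end{equation}
Here $K$ may depend on $\e$, but not on $T$ or $U_0$.

\begin{lemma}\label{local}
There is $T>0$, depending on $\e$ but not on $U_0\in\cB$, such that $U_t=F(U)$, $U(0)=U_0$ has a solution with
\begin{equation}\label{reg}
U\in C([0,T];U_*+\cX),\qquad U_t\in\cM_T.
\end{equation}
Any two solutions in $C([0,T];U_*+\cV)$ starting at $U_0$ agree for small $t$.
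\end{lemma}
\begin{proof}
We solve for $U_t$. Fix $\rho$ with $\rho\ge K\|F(U_0)\|_\cH+1$ for all $U_0\in\cB$. For $Z$ in the ball of radius $\rho$ in $L^2(0,T;\cV)$, put $U_Z(t):=U_0+\int_0^tZ\,dt'$, and let $Y\in\cM_T$ solve
\[
Y_t=AY+\big(DF(U_Z)-A\big)Z,\qquad Y(0)=F(U_0).
\]
We have $\sup_t\|U_Z-U_{Z'}\|_\cV\le T^{1/2}\|Z-Z'\|_{L^2(0,T;\cV)}$, and $DF$ is Lipschitz near $U_0$ as a map into $\mathcal L(\cV,\cW)$. So the source term has norm at most $C_\e T^{1/2}\rho^2$ in $L^2(0,T;\cW)$, and Lipschitz constant at most $C_\e T^{1/2}\rho$ in $Z$. By \eqref{lions}, $Z\mapsto Y$ is a contraction of the ball for small $T$. At its fixed point, $U:=U_Z$ satisfies $(U_t-F(U))_t=0$ and $U_t(0)=F(U_0)$. Hence $U_t=F(U)$.

So far $U$ is continuous in $U_*+\cV$ and $U_t$ is continuous in $\cH$. Equations \eqref{mass}, \eqref{heat} and \eqref{mom} show in turn that $j_x$ is continuous in $H^2$, $\theta_{xx}$ in $L^2$, and $w_{xxx}$ in $H^1$. This proves \eqref{reg}.

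The difference $Y$ of two solutions satisfies $Y(0)=0$ and $\|Y_t-AY\|_\cW\le o(1)\|Y\|_\cV$ as $t\to0$. By \eqref{lions} it vanishes for small $t$.
\end{proof}

\subsection{A priori estimate}
The form $\langle\cdot,\cdot\rangle_U$ on $\cH$ depends on $U$ only through $(w,S)\in H^1\times H^1$, and this dependence is smooth. If $U$ moves in $\cB$ and $Y$ is held fixed, \eqref{prod} gives
\begin{equation}\label{metric}
\big|\partial_t\langle Y,Y\rangle_{U(t)}\big|\le C\|(w_t,S_t)\|_1\|Y\|_\cH^2\le C\|U_t\|_\cV\|Y\|_\cH^2.
\end{equation}

\begin{proposition}\label{apriori}
If a solution satisfying \eqref{reg} stays in $\cB$ on $[0,T]$, then
\begin{equation}\label{Ut}
\|U_t(t)\|_\cH\le Ce^{-\gamma t}\|U_t(0)\|_\cH\quad(0\le t\le T),\qquad\int_0^T\|U_t\|_\cV^2\,dt\le C.
\end{equation}
The constants do not depend on $\e$, $\delta$ or $T$.
\end{proposition}
\begin{proof}
The function $Y:=U_t\in\cM_T$ solves $Y_t=DF(U)Y$. By \eqref{bd3}, $\|Y\|_\cH=\|F(U)\|_\cH\le C\kappa$. The function $E(t):=\langle Y,Y\rangle_{U(t)}$ is absolutely continuous and obeys the product rule, as one sees by approximating $Y$ in $\cM_T$ by elements of $C^1([0,T];\cV)$. Thus \eqref{coer} and \eqref{metric} give
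\[
\frac{dE}{dt}\le2\langle DF(U)Y,Y\rangle_U+C\|Y\|_\cV\|Y\|_\cH^2\le-(2c-C\kappa)\|Y\|_\cV^2\le-c\|Y\|_\cV^2.
\]
Both claims follow, by \eqref{equiv} and $E\le C\|Y\|_\cV^2$.
\end{proof}

\subsection{Decay estimate}
\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
By compatibility, $U_0:=(\sqrt{n_0},j_0,\theta_0)$ belongs to $U_*+\cX$, and $\|U_0-\tilde U\|_\cX\le Cd_\e$. As long as the solution stays in $\cB$, \eqref{bilip}, \eqref{Ut} and $F(\tilde U)=0$ give
\begin{equation}\label{final}
\|U(t)-\tilde U\|_\cX\le C\|F(U(t))\|_\cH\le Ce^{-\gamma t}\|F(U_0)\|_\cH\le Cd_\e e^{-\gamma t}.
\end{equation}
Choose $\delta_4$ and $\e_2$ so small that $U_0\in\cB$ and that \eqref{tU} and \eqref{final} force $\|U(t)-U_*\|_\cX\le\kappa/2$. By continuity the solution never leaves $\cB$. Lemma \ref{local}, applied repeatedly with a fixed time step, extends it to all $t\ge0$. The regularity \eqref{reg} persists because $U_t=F(U)$ is continuous at the junctions.

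Since $U(t)\in\cB$, condition \eqref{psc} holds. Estimate \eqref{decay} follows from \eqref{final} and $\|\phi-\tilde\phi\|_4\le C\|n-\tilde n\|_2$. The regularity of $(n,j,\theta)$ in \eqref{class} follows from \eqref{reg}, the continuity of $U_t$ in $\cH$, and $n_{tt}=-j_{tx}$. That of $\phi$ and $\phi-\tilde\phi$ follows from \eqref{poisson}.

Any other solution in the class \eqref{class} is continuous in $U_*+\cV$. If it agrees with $U$ up to a time $t_0$, it does so slightly longer, by Lemma \ref{local} at $U(t_0)\in\cB$. Hence it equals $U$.
\end{proof}

\section{Semi-classical limit}\label{S4}
We now show the dependence on $\e$ by writing $F^\e$, $U_*^\e$, $\cB^\e$ and $\tilde U^\e$. In this section $L_U$ and $\langle\cdot,\cdot\rangle_U$ are always those for $\e=0$, so that \eqref{coer} controls $\|Y\|_1^2$. We treat the quantum terms as a source. For $U\in\cB^\e$, \eqref{bd} gives
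\begin{equation}\label{f}
f:=F^\e(U)-F^0(U)=\e^2\Big(0,\ n\Big(\frac{w_{xx}}w\Big)_x,\ \frac{(nu_{xx})_x}{3n}\Big),\qquad\|f\|\le C\e.
\end{equation}
For $U\in\cB^0$ and any $g=(0,g_2,g_3)$, moving the derivative from $g_2$ onto $p$ and $h$ gives
\begin{equation}\label{pair}
|\langle g,Y\rangle_U|\le C\|g\|\big(\|Y\|_1+\|\eta_{xx}\|\big).
\end{equation}
By Lemmas \ref{NS} and \ref{loc}, $\|\tilde U^0-U_*^0\|_2\to0$ as $\delta\to0$. We choose $\delta_5\le\min(\delta_1,\delta_3)$ so that this norm is at most $\kappa/2$.

\subsection{Stationary case}
\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Let $Y:=\tilde U^\e-\tilde U^0$, $L:=L_{\tilde U^0}$ and $\nu:=\|Y\|_1+\|\chi\|_2$. Then $\eta_x=0$, and $\nu\le C\kappa$ by \eqref{J1}. The map $F^0$ is smooth from $H^1\times H^1\times H^2$ to $(L^2)^3$, with bounded second derivative on the segment joining the two solutions. Taylor's formula, \eqref{R} and \eqref{f} give
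\[
\|LY\|\le\|F^0(\tilde U^\e)\|+C\nu^2+C\kappa\nu\le C\e+C\kappa\nu.
\]
The first component of $LY$ vanishes, so \eqref{coer} and \eqref{pair} give $\|Y\|_1\le C\|LY\|$. Then \eqref{L3} gives $\nu\le C\|LY\|$. Hence $\nu\le C\e$, which with \eqref{poisson} proves \eqref{sl1}.

Next let $U':=(J_\e\tilde w^0,\tilde j^0,\tilde\theta^0)$. By \eqref{J2}, $U'\in\cB^\e$ for small $\e$. The first component of $F^\e(U')$ is zero. The other two tend to zero in $H^1\times L^2$, by \eqref{J2}, the formula in \eqref{f} and $F^0(\tilde U^0)=0$. So \eqref{bilip} gives $\|\tilde U^\e-U'\|_\cX\to0$, and therefore
\[
\|\tilde w^\e-\tilde w^0\|_2+\e\|\tilde w^\e\|_3+\e^2\|\tilde w^\e\|_4\to0.
\]
This proves \eqref{sl2} for the density and the potential. In the stationary form of \eqref{heat}, the quantum term has $H^1$ norm at most $C\e^2(1+\|\tilde w^\e\|_4)\to0$. The other terms, apart from $\tilde\theta^\e_{xx}$, converge in $H^1$. Hence $\tilde\theta^\e_{xx}\to\tilde\theta^0_{xx}$ in $H^1$.
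\end{proof}

\subsection{Non-stationary case}
\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
Let $U$ be the quantum solution. By \eqref{J2}, \eqref{tU} and \eqref{final}, $\sup_t\|U(t)-U_*^0\|_2$ is as small as we wish when $\delta_6$ is small. Then Lemma \ref{NS} provides the limit solution $U^0$, and both $U(t)$ and $U^0(t)$ lie in $\cB^0$ for all $t$. Put $Y:=U-U^0$, so that $Y(0)=0$ and $\|Y\|_2\le2\kappa$. Below, $\|\cdot\|_\cH$ is the norm for $\e=0$.

For $U'$ on the segment from $U^0$ to $U$, \eqref{prod} and \eqref{L} give
\[
\|(L_{U'}-L_U)Y\|_\cH\le C\big(\|U'-U\|_1\|Y\|_2+\|U'-U\|_2\|Y\|_1\big)\le C\kappa\|Y\|_1.
\]
Integrating $DF^0$ along the segment and using \eqref{R} and \eqref{f}, we obtain
\begin{equation}\label{err}
Y_t=L_UY+R+f,\qquad\|R\|_\cH\le C\kappa\|Y\|_1,\qquad\|f\|\le C\e.
\end{equation}
Let $E:=\langle Y,Y\rangle_U$. By \eqref{coer}, \eqref{metric} and \eqref{pair},
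\[
\frac{dE}{dt}\le-c\|Y\|_1^2+C\|U_t\|_1E+C\e\le\big(-c'+C\|U_t\|_1^2\big)E+C\e
\]
with some $c'>0$. Since $\int_0^\infty\|U_t\|_1^2\,dt\le C$ by \eqref{Ut}, Gronwall's inequality gives $E\le C\e$ for all $t$. That is, $\|(\psi,\eta)\|_1^2+\|\chi\|^2\le C\e$.

It remains to bound $\chi_x$. By \eqref{err}, $\|n\chi_t-\frac23\chi_{xx}\|\le C(\|\chi_x\|+\e^{1/2})$. We test with $-\chi_{xx}/n$ and use $\|\chi_x\|^2\le\|\chi\|\|\chi_{xx}\|$ to get
\[
\frac d{dt}\|\chi_x\|^2+\|\chi_x\|^2\le C\e.
\]
Thus $\|Y(t)\|_1\le C\e^{1/2}$ for all $t\ge0$. With \eqref{poisson}, this proves \eqref{gl}.
\end{proof}

\section{Appendix}
We justify the linear facts used in Section \ref{S3}. Lions' theorem \cite[Chapter XVIII]{DL} is the following. Let $V\subset H$ be separable Hilbert spaces with dense continuous embedding, and embed $H$ in $V^*$ by its inner product. Then $L^2(0,T;V)\cap H^1(0,T;V^*)$ embeds in $C([0,T];H)$, and smooth $V$-valued functions are dense in it. Suppose that $A\in\mathcal L(V,V^*)$ satisfies $\langle AY,Y\rangle\le-c\|Y\|_V^2$. Then for $Y_0\in H$ and $f\in L^2(0,T;V^*)$, the problem $Y_t=AY+f$, $Y(0)=Y_0$ has exactly one solution in this space, and
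\[
c\int_0^T\|Y\|_V^2\,dt\le\|Y_0\|_H^2+c^{-1}\int_0^T\|f\|_{V^*}^2\,dt.
\]

Fix $\e>0$ and $U_0\in\cB$. We take $V=\cV$, and $H=\cH$ with the inner product $\langle\cdot,\cdot\rangle_{U_0}$. We only have to identify $\cV^*$ with $\cW$. The map $\iota:Z\mapsto\langle Z,\cdot\rangle_{U_0}$ is bounded from $\cW$ to $\cV^*$ and extends the embedding of $\cH$. By \eqref{coer} and the Lax--Milgram lemma, $\iota L_{U_0}:\cV\to\cV^*$ is an isomorphism. By Lemma \ref{inv}, $L_{U_0}:\cV\to\cW$ is one too. Hence $\iota$ is an isomorphism, and both $\iota$ and $\iota^{-1}=L_{U_0}(\iota L_{U_0})^{-1}$ are bounded uniformly in $U_0\in\cB$. The second inequality in \eqref{coer} is now the hypothesis of Lions' theorem for $A=DF(U_0)$, and \eqref{lions} follows.

\end{document}
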